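# The 3-primary v₁-periodic homotopy of E₇ with arbitrary coefficients, and the exact exponent of its loop spaces

Claude

*Autonomous unpublished manuscript*

## 1. Results

Throughout, $p$ is an odd prime, $\nu$ is the $p$-adic valuation, and target spaces are $p$-completed. Let $\Phi$ be Bousfield's $v_1$-stabilization functor. The $v_1$-periodic homotopy groups of a compact Lie group $G$ with coefficients in a finite pointed complex $W$ are
$$v_n(G;W)=[\Sigma^nW,\Phi G].$$
For $W=S^0$ these are the usual groups $v_n(G)=v_1^{-1}\pi_n(G)$. Write $\exp_p(G)$ for the largest $e$ such that $\pi_*(G)$ has an element of order $p^e$.

### Previously known

* Davis [D1] computed $v_*(E_7)$ at $p=3$, up to a constant $\delta$ and one group extension. He deduced $\exp_3(E_7)\ge19$.
* Davis [D2] later computed the Adams operations of $E_7$ by machine and settled those two points, using a theorem of Bousfield.
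* Theriault [T1] proved $\exp_3(E_7)\le23$. This is the best upper bound I know of.
* Davis and Theriault [DT] proved $\exp_p(SU(n))\le n-1+\nu((n-1)!)$ for $n<p^2+p$. For larger $n$ their bound is quadratic in $n$.
* Fisher [Fi] proved that the spectrum $\Phi SU(n)$ has exponent $n-1+\nu((n-1)!)$. This gives a lower bound for the exponents of the iterated loop spaces of $SU(n)$.

### New results

The main theorem passes from $W=S^0$ to all coefficients, and from periodic to actual homotopy. It is sharp in both settings.

**Theorem 1.** *Let $p=3$.*

*(a) Every group $v_n(E_7;W)$ is annihilated by $3^{22}$, and some such group has an element of order $3^{22}$.*

*(b) For every $N\ge36$, the identity map of $\Omega^NE_7$ has order exactly $3^{22}$. Thus $3^{22}$ annihilates every group $[\Sigma^NW,E_7]$, and for some finite $W$ this group has an element of order $3^{22}$.*

*(c) $19\le\exp_3(E_7)\le22$.*

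The exact value of $\exp_3(E_7)$ remains open. By (b), no null-homotopy of a power map on an iterated loop space can improve the bound 22.

The same calculation gives a computer-free proof of the main theorem of [D1], with no undetermined cases and with one case corrected.

**Theorem 2.** *Let $p=3$. For even $j$, $v_{2j}(E_7)=v_{2j-1}(E_7)=0$. For odd $j$,*
$$v_{2j}(E_7)\cong\mathbb Z/3^a\oplus\mathbb Z/3^{s-a},\qquad v_{2j-1}(E_7)\cong\mathbb Z/3^b\oplus\mathbb Z/3^{s-b},$$
*with $a,b,s$ as follows.*

| $j$ | $a$ | $b$ | $s$ |
|---|---|---|---|
| $0 \bmod 3$ | 1 | 1 | $5+\min(6,\nu(j-9-2\cdot3^5))$ |
| $1,7\bmod 9$ | 1 | 1 | $6+\min(3,\nu(j-43))$ |
| $4\bmod 9$ | 1 | 1 | $6+\min(9,\nu(j-13-2\cdot3^8))$ |
| $5,8\bmod 9$ | 2 | 2 | $6+\min(15,\nu(j-17-10\cdot3^{13}))$ |
| $2\bmod 9$ | 3 | 2 | $6+\min(9,\nu(j-11))$ |

In the third row, the arXiv text of [D1] has $4\cdot3^8$ in place of $2\cdot3^8$. The correction changes the groups for every odd $j$ with $\nu(j-13)=8$. I know of no earlier correction; the introduction of [D2] reports agreement with [D1]. I claim no novelty for the other rows.

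The key step in Theorem 1 lets unstable Adams operations act on unlocalized homotopy groups. The same method gives the exact answer for all classical groups.

**Theorem 3.** *Let $p$ be odd. Let $G=SU(m+1)$, or let $G$ be $Sp(n)$, $Spin(2n+1)$ or $Spin(2n+2)$ with $m=2n-1$. For $N\ge2m+2$, the identity of $\Omega^NG$ has order exactly $p^{m+\nu(m!)}$. Moreover $\exp_p(G)\le m+\nu(m!)$.*

So Fisher's lower bound is attained, and the quadratic bound of [DT] becomes linear. For example, the upper bound for $\exp_3(SU(100))$ drops from 1228 to 147.

## 2. Quoted results

**(Q1)** (Hodgkin [Ho], Bousfield [B]; see also [D2, §2 and Theorem 4.1].) Let $G$ be compact and simply connected, with augmentation ideal $I\subset R(G)$. Then
$$M=PK^1(G;\mathbb Z_p)\cong (I/I^2)\otimes\mathbb Z_p.$$
The Adams operation $\Psi^k$ on $M$ corresponds to $\psi^k/k=(-1)^{k-1}\lambda^k$. Put $\theta=\Psi^p$. Then $K^0(\Phi G;\mathbb Z_p)=0$ and $K^1(\Phi G;\mathbb Z_p)=M/\theta M$.

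For $p=3$, the groups $v_{2j}(G)$ and $v_{2j-1}(G)$ are Pontryagin dual to the cokernel and kernel, respectively, of $\Psi^2-2^j$ on $M/\theta M$.

The functor $\Phi$ preserves products and loops. Hence, if the $k$-th power map on $\Omega^NG$ is null, then $k$ annihilates $\Phi G$ and $M/\theta M$.

**(Q2)** ([CMN], [N].) The $p^n$-th power map on $\Omega^{2n+2}S^{2n+1}$ is null, and $p^n$ annihilates the torsion of $\pi_*(S^{2n+1})$.

**(Q3)** ([Fr].) Fix a prime $\ell$ generating $(\mathbb Z/p^2)^\times$. Frobenius induces a self-map of $BG$ which acts on $\pi_{2d}(BG)\otimes\mathbb Q$ by $\ell^d$. These maps commute up to homotopy with homomorphisms of the split group schemes, in particular with $SU(k)\subset SU(k+1)$ and $F_4\subset E_7$. We write $T$ for the induced self-maps of the groups and their homogeneous spaces.

**(Q4)** ([Ha], [BD], [DM]; collected in [D1, Proposition 5.1].) At $p=3$ we have $F_4\simeq C\times B(11,15)$, where
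$$H^*(C;\mathbb F_3)=\Lambda(x_3,x_7)\otimes\mathbb F_3[x_8]/(x_8^3),\qquad x_7=P^1x_3,\quad x_8=\beta x_7.$$
There are fibrations
$$B(3,7)\to C\to\mathbb OP^2,\qquad S^7\to\Omega\mathbb OP^2\to\Omega S^{23}.$$
Here $B(k,k+4)$ is an $S^k$-bundle over $S^{k+4}$ with attaching map $\alpha_1$.

**(Q5)** (Theriault [T1].) At $p=3$, the space $Y=E_7/F_4$ is spherically resolved: there are fibrations $Y'\to Y\to S^{35}$ and $S^{19}\to Y'\to S^{27}$.

**(Q6)** (Toda [To].) At $p=3$, the stable stem $\pi_k^s$ is

* $0$ for $k=4,5,8,12,16$;
* $\mathbb Z/3$ for $k=3,7,15,19$;
* $\mathbb Z/9$ for $k=11$;
* $\mathbb Z/9\oplus\mathbb Z/3\{\alpha_1\beta_1^2\}$ for $k=23$.

Stabilization of $\pi_i(S^{2n-1})$ is bijective for $i<6n-3$ and injective for $i=6n-2$.

## 3. The Adams module of E₇

In §§3–5 we take $p=3$.

Give $\mathbb Q_3^7$ the basis $u_e$, $e\in\{1,5,7,9,11,13,17\}$, with coordinates $y_e$ and operations $\Psi^ku_e=k^eu_e$. Let $L$ be the lattice on which the following seven forms take values in $\mathbb Z_3$:
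$$\begin{aligned}
c_1&=y_1,\qquad c_2=y_5,\qquad c_3=(y_7-y_5)/3,\\
c_4&=(3y_1-5y_5+y_7+y_9)/9,\qquad c_5=(y_{11}-y_1)/3,\\
c_6&=(-54y_1+12y_5+7y_7-3y_9+9y_{11}+y_{13})/81,\\
c_7&=(-162y_1+100y_5+y_7-15y_9+33y_{11}+y_{13}+y_{17})/243.
\end{aligned}$$
The dual basis of $L$ is
$$\begin{aligned}
h_1&=(1,0,0,-3,1,36,48),& h_2&=(0,1,1,4,0,-7,-34),\\
h_3&=(0,0,3,-3,0,-30,-18),& h_4&=(0,0,0,9,0,27,108),\\
h_5&=(0,0,0,0,3,-27,-72),& h_6&=(0,0,0,0,0,81,-81),\\
h_7&=(0,0,0,0,0,0,243).
\end{aligned}$$
We have $243\,\mathbb Z_3^7\subset L\subset\mathbb Z_3^7$ and $3u_1\in L$. Hence $\theta L\subset L$.

Put $\tau=\Psi^2/2-1$. Direct substitution gives
$$\begin{aligned}
\tau h_1&=-85h_4+341h_5+1962h_6+13738h_7,\\
(\tau-15)h_2&=16h_3+112h_4-384h_6-9344h_7,\\
(\tau-63)h_3&=-64h_4-1472h_6-5312h_7,\\
(\tau-255)h_4&=1280h_6+29440h_7,\\
(\tau-1023)h_5&=-1024h_6-19456h_7,\\
(\tau-4095)h_6&=-20480h_7,\\
(\tau-65535)h_7&=0.
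\end{aligned}\tag{1}$$
So $\tau L\subset L$, the operator $\tau$ is nilpotent mod 3, and $L/(3,\tau)L$ has basis $h_1,h_2$.

**Proposition 4.** *$PK^1(E_7;\mathbb Z_3)\cong L$, compatibly with the Adams operations.*

*Proof.* Let $V,\mathrm{Ad},U$ be the irreducible representations of $E_7$ of dimensions $56,133,912$. Let $\chi,\gamma$ be those of $E_6$ of dimensions $27,78$. We use the standard decompositions over $E_6$:
$$V=\chi+\bar\chi+2,\qquad \mathrm{Ad}=\gamma+\chi+\bar\chi+1,$$
$$U=\Lambda^2\chi+\Lambda^2\bar\chi+2\gamma+\chi+\bar\chi,\qquad \Lambda^2\gamma=\gamma+\Lambda^3\chi.$$

Let $p_n$ be the $n$-th power sum of the weights of $\chi$. The rational Weyl invariants of $E_6$ are $\mathbb Q[p_2,p_5,p_6,p_8,p_9,p_{12}]$ [C]. Modulo the ideal $J=(p_2,p_6,p_8,p_{12})$,
$$p_{10}\equiv\tfrac7{40}p_5^2,\qquad p_{14}\equiv\tfrac{319}{1080}p_5p_9,\qquad p_{18}\equiv\tfrac{1229}{10584}p_9^2.\tag{2}$$
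The shape of these relations is forced by degree. We find the constants by evaluating at points where $J$ vanishes.

* In $A_5\times A_1$ coordinates the weights are $t_i+t_k$ ($i<k$) and $-t_i\pm t'$. Take $t'=0$ and $t=(1,\eta,\dots,\eta^4,0)$, with $\eta$ a primitive fifth root of unity. Then $p_n=0$ unless $5\mid n$, while $p_5=-60$ and $p_{10}=630$.
* In $A_2^3$ coordinates the weights are $t_i-t_{i+k}$, with $i\in\mathbb Z/9$, $k\in\{1,4,7\}$ and $t_i+t_{i+3}+t_{i+6}=0$. Take $t_i=\zeta^i+\epsilon\zeta^{5i}$, where $\zeta=e^{2\pi\sqrt{-1}/9}$ and $\epsilon^2=0$. Then $p_n=0$ unless $n\equiv0,5\pmod 9$. The binomial theorem gives
$$p_5=-540\epsilon\sqrt{-3},\quad p_9=-2268\sqrt{-3},\quad p_{14}=-1085238\epsilon,\quad p_{18}=-1791882.$$

For $\xi\in R(E_6)$, define $i_d(\xi)$ by $\mathrm{ch}_d\,\xi\equiv i_d(\xi)\,p_d/d!$. The congruence is modulo decomposables for $d=2,6,8,12$, and modulo $J$ for $d=10,14,18$.

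Put $\rho_d=\frac12i_d((\chi-27)^2)$. By (2),
$$\rho_{10}=720,\qquad\rho_{14}=196560/29,\qquad\rho_{18}=257297040/1229,$$
and the other $\rho_d$ vanish.

The functional $i_d$ kills every product of two self-dual elements of dimension zero. For $d=10,14,18$, this holds because their characters are even and $\mathbb Q[p_5,p_9]$ is zero in degrees $2,4,6,8$. Newton's formulas therefore give
$$\begin{aligned}
i_d(\Lambda^2\chi)&=27-2^{d-1}+\rho_d,\\
(77-2^{d-1})\,i_d(\gamma)=i_d(\Lambda^3\chi)&=351-27\cdot2^{d-1}+3^{d-1}+(27-\kappa_d)\rho_d,
\end{aligned}$$
where $\kappa_{10}=2^5$, $\kappa_{14}=(2^5+2^9)/2$ and $\kappa_{18}=2^9$.

All representations of $E_7$ are self-dual. So $y_e=\frac12n_ei_{e+1}$, with $(n_e)=(1,1,1,1,1,29,1229)$, defines a map $M\to\mathbb Q_3^7$ commuting with the $\Psi^k$. The formulas above give these values.

| | $y$ | $(c_1,\dots,c_7)$ |
|---|---|---|
| $V$ | $(1,1,1,1,1,29,1229)$ | $(1,1,0,0,0,0,5)$ |
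| $\mathrm{Ad}$ | $(3,-2,10,-2,-30,542,-111658)$ | $(3,-2,4,3,-11,2,-464)$ |
| $U$ | $(30,-10,-82,230,-2082,-39170,96018190)$ | $(30,-10,-24,32,-704,-752,394654)$ |

The $y$-values are the higher Dynkin indices; compare [RSV].

The representations $V,\Lambda^2V,\Lambda^3V,\Lambda^4V,\mathrm{Ad},\Lambda^2\mathrm{Ad},U$ have the seven fundamental weights as highest weights, so they generate $R(E_7)$. Thus $V,\mathrm{Ad},U$ generate $M$ under $\Psi^2$ and $\Psi^3$, and the image of $M$ lies in $L$.

The images of $V$ and $\mathrm{Ad}$ span $L/(3,\tau)L$. By Nakayama's lemma $M\to L$ is onto. Both modules are free of rank 7, so it is an isomorphism. ∎

**Corollary 5.** *The group $L/\theta L$ has exponent exactly $3^{22}$.*

*Proof.* We have $3^{22}\theta^{-1}L\subset243\,\mathbb Z_3^7\subset L$. On the other hand, $3^{21}\theta^{-1}h_2\equiv-34\cdot81u_{17}\not\equiv0\pmod L$. ∎

## 4. Proof of Theorem 2

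For even $j$, the operator $\Psi^2-2^j$ is invertible on $L$, so the groups vanish.

Let $j$ be odd. Both the groups and the table are periodic in $j$, so we may assume $j>17$. Put $D=(\Psi^2-2^j)/2$. Its eigenvalues are $d_f=2^{f-1}-2^{j-1}$, where $f$ runs over the seven indices, and $\nu(d_f)=1+\nu(j-f)$. By (Q1),
$$v_{2j}\cong L/(\theta L+DL),\qquad v_{2j-1}\cong L^*/(\theta L^*+DL^*),$$
where $L^*$ is the dual lattice. These groups have the same order $3^s$.

### The order

Put $\varepsilon=\theta D^{-1}$, with eigenvalues $\varepsilon_f=3^f/d_f$. Let $\Gamma$ be the image of $\varepsilon L$ in $\mathbb Q_3^7/L$. Then $3^s=|L/DL|/|\Gamma|$.

In $\mathbb Q_3^7/L$, the vectors $u_1,u_5,\dots,u_{17}$ have orders $3,3^5,3^5,3^4,3^4,3^5,3^5$. The element $z=27u_{17}$ has order 9, and
$$27u_5=z,\qquad 9u_{11}=2z,\qquad 81u_7=27u_9=81u_{13}=3z.\tag{3}$$
All of this is read off from the forms $c_i$.

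Set $e=9,7,13,17,11$ in the five rows of the table, respectively. Write $j=e+2\cdot3^nw$ with $3\nmid w$, and put $x=\varepsilon_eu_e$. Then $\varepsilon_e$ is $3^{e-1-n}$ times a unit congruent to $-1/w$ mod 3. For $f\notin\{1,5,e\}$ we have $\nu(\varepsilon_f)\ge5$, so $\varepsilon_fu_f=0$.

Let $\Gamma_0\subset\Gamma$ be generated by $\varepsilon h_2,\dots,\varepsilon h_7$. It is generated by the two elements
$$\varepsilon h_2=\varepsilon_5u_5+(h_2)_e\,x\qquad\text{and}\qquad 3x\quad(9x\text{ if }e=17).$$

The remaining generator of $\Gamma$ is $\varepsilon h_1=\varepsilon_1u_1+(h_1)_e\,x$. Its multiple by $3^{1+\nu(j-1)}$ lies in $\Gamma_0$. No smaller power of 3 suffices: the form $c_5$ (or $c_4$ if $e=11$) vanishes mod $\mathbb Z_3$ on $\Gamma_0$ and takes $\varepsilon h_1$ to $\pm\varepsilon_1/3$. Hence
$$s=6+\sum_{f\ne1}\nu(j-f)-\log_3|\Gamma_0|.\tag{4}$$

**Rows 1–3 ($e=9,7,13$).** The sum in (4) is $n,\ n+1,\ n+1$, respectively, and $\varepsilon_5u_5=3z,\ -3z,\ -3z$. Put $n_0=5,2,8$, respectively.

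If $n<n_0$, then $x=0$ and $|\Gamma_0|=3$. If $n>n_0$, then $\Gamma_0=\langle x\rangle$ has order $3^{n-n_0+1}$.

If $n=n_0$, then $x=-3z/w$ by (3). So $\Gamma_0$ is generated, respectively, by
$$(1-4/w)\,3z,\qquad(-1-1/w)\,3z,\qquad(-1+7/w)\,3z.$$
These vanish exactly when $w\equiv1,2,1\pmod3$, respectively. Now (4) gives the first three values of $s$.

**Row 4 ($e=17$).** If $j\equiv5\pmod9$, then $x=0$ and $|\Gamma_0|=3^{1+\nu(j-5)}$. The sum in (4) is $\nu(j-5)+2$, so $s=7$.

If $j\equiv8\pmod9$, the sum is $n+2$ and $\varepsilon_5u_5$ generates $\langle z\rangle$. For $n\le12$ we get $|\Gamma_0|=9$ and $s=n+6$. For $n\ge14$ we get $|\Gamma_0|=3^{n-11}$ and $s=19$.

For $n=13$, use $(4^{3^nw}-1)/3^{n+1}\equiv7w\pmod9$. This gives $x=2z/w$. Also $\varepsilon_5u_5=z$, so $\varepsilon h_2=(1-5/w)z$. Thus $s=19+\min(2,\nu(w-5))$, as stated.

**Row 5 ($e=11$).** The sum is $n+2$. By (3), $\Gamma_0=\langle z,3x\rangle$ is cyclic of order $3^{\max(2,n-7)}$. So $s=\min(n+6,15)$.

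### The group structure

Modulo $81L$ we have $\theta h_i\equiv0$ for $i\ge4$, and
$$\theta h_1\equiv3h_1+h_4-h_5-2h_6-2h_7,\quad\theta h_2\equiv27h_4+63h_6+28h_7,\quad\theta h_3\equiv27h_7.\tag{5}$$

Consider $v_{2j}\otimes\mathbb Z/81$. By (1), the relations $Dh_6,Dh_4,Dh_3,Dh_2$ say, up to unit factors, that
$$h_7=d_{13}h_6,\qquad h_6=d_9h_4,\qquad h_4=d_7h_3,\qquad h_3=d_5h_2.$$
The relation $\theta h_1$ eliminates $h_5$. Only the generators $h_1,h_2$ remain.

The relation $Dh_1$ becomes $d_{11}h_1+(\text{unit})\,d_5d_7h_2=0$. All other relations have coefficients in the ideal $(d_{11},d_5d_7)$. So $v_{2j}$ has two cyclic summands, and the smaller has exponent
$$a=\min\bigl(1+\nu(j-11),\ 2+\nu(j-5)+\nu(j-7)\bigr).$$
This number is at most 3, so working mod 81 suffices.

For $v_{2j-1}\otimes\mathbb Z/27$, transpose the matrices. The relations from (5) say $c_1=c_2=0$. The relations $c_4D,c_6D,c_7D$ eliminate $c_3,c_5,c_6$, giving $c_3=d_9c_4/64$ and $c_5\equiv-c_4\pmod3$. There remain generators $c_4,c_7$ and relations $d_7d_9c_4=d_{11}c_5=0$. Thus
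$$b=\min\bigl(1+\nu(j-11),\ 2+\nu(j-7)+\nu(j-9)\bigr)\le2.$$
These are the tabulated values of $a$ and $b$. ∎

**A check on the correction.** In row 3, the sign depends on the coefficients $100$ and $-7$ of $k^5$ and $k^{13}$ in $243\,c_7(\Psi^kh_2)$. These are $1$ and $-1$ mod 3. In Davis's machine computation [D2, Proposition 3.10], the corresponding terms in the $y_{17}$-coefficient of $\psi^k(y_5)$ are $1529/495331200$ and $-106799/12441600$. Multiplied by 243, these are also $1$ and $-1$ mod 3.

## 5. Proof of Theorem 1

Fix a finite complex $W$ and $N\ge36$, and put $A(X)=[\Sigma^NW,X]$. We use four properties.

* $A$ takes fibrations to exact sequences.
* A pointed map $\Omega X\to\Omega X'$ induces a homomorphism $A(X)\to A(X')$.
* A self-map of degree $d$ of an odd sphere induces multiplication by $d$, because the sphere is an H-space.
* $3^nA(S^{2n+1})=0$ for $n\le17$, by (Q2).

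The following observation is Theriault's [T2].

**Lemma 6.** *Let $F\to X\xrightarrow{q}S^{2n+1}$ be a fibration with $3^r\pi_{2n}(F)=0$. Then there is a map $\iota:S^{2n+1}\to X$ such that $3^rx-\iota_*q_*x$ comes from $A(F)$ for every $x\in A(X)$.*

*Proof.* Choose $\iota$ with $q\iota$ of degree $3^r$. Then $q_*$ kills $3^rx-\iota_*q_*x$. ∎

In particular, $3^4A(B(3,7))=0$ and $3^8A(B(11,15))=0$.

### 5.1 Four homotopy groups of F₄

Let $C'$ be the 3-connected cover of $C$. In degrees below 55,
$$H^*(K(\mathbb Z,3);\mathbb F_3)=\Lambda(a_3,a_7,a_{19})\otimes\mathbb F_3[a_8,a_{20}].$$
This algebra maps onto $H^*(C)$, with kernel generated by $a_{19}$, $a_{20}=\beta a_{19}$ and $a_8^3$.

The Serre spectral sequence of $C'\to C\to K(\mathbb Z,3)$ then shows that, through degree 35, $\tilde H^*(C';\mathbb F_3)$ has a basis $b_{18},\ \beta b_{18},\ b_{23}$ transgressing to these three classes. So $C'$ has 35-skeleton
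$$(S^{18}\cup_3e^{19})\cup e^{23}.$$
By the Freudenthal theorem, its homotopy groups through degree 34 are stable.

**Lemma 7.** *We have $9\,\pi_{18}(F_4)=0$ and $27\,\pi_{26}(F_4)=27\,\pi_{34}(F_4)=0$. The group $\pi_{23}(F_4)$ is torsion-free.*

*Proof.* By (Q6) and the cell structure, $\pi_{18}(C),\pi_{26}(C),\pi_{34}(C)$ have orders at most $3,9,27$, and $\pi_{23}(C)$ is torsion-free.

Let $B=B(11,15)$. The fibration $S^{11}\to B\to S^{15}$ gives $|\pi_{18}B|\le9$, $\pi_{23}B=0$ and $|\pi_{26}B|\le27$.

Finally, $\pi_{34}(S^{15})=\mathbb Z/3$, and $\pi_{34}(S^{11})$ embeds in $\mathbb Z/9\oplus\mathbb Z/3\{\alpha_1\beta_1^2\}$. The class $\beta_1^2\in\pi_{35}(S^{15})$ is a suspension, so its boundary is $\alpha_1\beta_1^2$. Hence $|\pi_{34}B|\le27$. ∎

### 5.2 The Adams operation on A(F₄)

**Lemma 8.** *If $\varphi:\Omega S^{23}\to\Omega S^{23}$ has degree $d$ on the bottom cell, then $3(\varphi_*-d)=0$ on $A(S^{23})$.*

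*Proof.* Let $H_k:\Omega S^{23}\to\Omega S^{22k+1}$ be the James–Hopf invariants. On the $k$-th James stage $J_k(S^{22})$, the map $H_k$ pinches onto the top cell.

By induction on $m$, the restriction of $\varphi$ to $J_m$ is therefore homotopic to a product $\prod_{k\le m}\Omega f_k\circ H_k$. Here $f_k:S^{22k+1}\to S^{23}$, and $f_1$ has degree $d$. Each element of $A(S^{23})$ factors through some $J_m$.

Naturality gives $H_k\circ\Omega[3]\simeq\Omega[3^k]\circ H_k$. So $(3-3^k)H_{k*}=0$, and hence $3H_{k*}=0$ for $k\ge2$. ∎

**Proposition 9.** *$3^{12}A(F_4)=0$ and $3^9(T-\ell^{12})A(F_4)=0$.*

For homotopy groups, the first assertion is due to Theriault [T2]. The second is the new input.

*Proof.* Let $H$ be the composite $\Omega C\to\Omega\mathbb OP^2\to\Omega S^{23}$. We first show that its restriction to $\Omega C'$ is nonzero on $H^{22}(-;\mathbb F_3)$.

Let $P$ be the fibre of the cup cube $K(\mathbb F_3,8)\to K(\mathbb F_3,24)$. The generator of $H^8(\mathbb OP^2;\mathbb F_3)$ lifts to a map $\mathbb OP^2\to P$. It pulls back to $\pm x_8=\pm\beta P^1x_3$ in $C$, since $B(3,7)$ has no cohomology in degree 8. So there is a map of fibrations
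$$\bigl(C'\to C\to K(\mathbb Z,3)\bigr)\longrightarrow\bigl(K(\mathbb F_3,23)\to P\to K(\mathbb F_3,8)\bigr).$$
The resulting class $b\in H^{23}(C')$ transgresses to $\pm a_8^3$, so it is nonzero. Its cohomology suspension $\sigma b$ is nonzero because $C'$ is 17-connected.

The loop of the cup cube is null, so $K(\mathbb F_3,22)\to\Omega P$ has a left inverse. Thus $\sigma b$ is pulled back from $\Omega P$, and hence from $\Omega\mathbb OP^2$. By (Q4), $H^{22}(\Omega\mathbb OP^2)$ is pulled back from $\Omega S^{23}$. This proves the claim.

By (Q6), $\pi_{22}(S^{18}\cup_3e^{19})$ has order at most 3. So three times a generator of $H_{23}(C')$ is spherical. We can therefore choose $\iota:S^{23}\to C$ such that $H\circ\Omega\iota$ has degree 3 on the bottom cell.

The kernel of $H_*:A(C)\to A(S^{23})$ is annihilated by $3^3\cdot3^4$, by the two fibrations in (Q4). For $x\in A(C)$, Lemma 8 gives $3H_*(3x-\iota_*H_*x)=0$. Therefore
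$$3^8(3x-\iota_*H_*x)=0.$$
Since $3^{11}A(S^{23})=0$ and $3^8A(B(11,15))=0$, it follows that
$$3^{12}A(F_4)=0,\qquad 3^9A(F_4)\subset\iota_*A(S^{23}).$$
Finally, $\pi_{23}(F_4)$ is torsion-free, so $T\iota=\ell^{12}\iota$ by (Q3). This gives the second assertion. ∎

### 5.3 The upper bound for E₇

Let $X_1$ and $X_2$ be the pullbacks of $E_7\to Y$ to the bottom cell $i:S^{19}\to Y$ and to $Y'$. By (Q5) there are fibrations
$$F_4\to X_1\to S^{19},\qquad X_1\to X_2\to S^{27},\qquad X_2\to E_7\to S^{35}.$$
Let $A_0\subset A_1\subset A_2\subset A(E_7)$ be the images of $A(F_4),A(X_1),A(X_2)$. Note that $A_0$ is the kernel of $A(E_7)\to A(Y)$.

**Step 1: $3^{13}A_1=0$.** Let $x\in A_1$. Its image in $A(Y)$ is $i_*w$ for some $w\in A(S^{19})$.

The group $\pi_{19}(Y)=\mathbb Z_3$ is rationally isomorphic to $\pi_{19}(E_7)$, so $Ti=\ell^{10}i$. Hence $(T-\ell^{10})x\in A_0$, and Proposition 9 gives
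$$3^{12}(T-\ell^{10})x=0.$$

Since $9\pi_{18}(F_4)=0$, the map $9i$ lifts to a map $\iota':S^{19}\to E_7$. Then $9x-\iota'_*w\in A_0$ and $3^9w=0$. The second assertion of Proposition 9 gives
$$3^{11}(T-\ell^{12})x=0.$$

Together, these two equations give $3^{12}(\ell^{12}-\ell^{10})x=0$. As $\nu(\ell^2-1)=1$, we conclude that $3^{13}x=0$.

**Step 2: $3^{17}A_2=0$.** By Lemma 7 and (Q6), $\pi_{26}(X_1)$ is annihilated by $27\cdot3=3^4$. By Lemma 6, $3^4A_2$ lies in the sum of $A_1$ and an image of $A(S^{27})$. Both are annihilated by $3^{13}$.

**Step 3: $3^{22}A(E_7)=0$.** Likewise, $\pi_{34}(X_2)$ is annihilated by $27\cdot3\cdot3=3^5$. So $3^5A(E_7)$ lies in the sum of $A_2$ and an image of $A(S^{35})$. Both are annihilated by $3^{17}$.

### 5.4 Conclusion

*Part (b).* For $N\ge36$, the space $\Omega^NE_7$ has finite homotopy groups. It has the homotopy type of an increasing union of a sequence of finite complexes. Since $\lim^1$ of finite groups vanishes, a self-map is null if and only if it is null on every finite subcomplex.

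By Step 3, the $3^{22}$-th power map is null. By (Q1) and Corollary 5, the $3^{21}$-th power map is not null. (This is Fisher's method for lower bounds.) It is therefore essential on some finite subcomplex $W$.

*Part (a).* By (b) and (Q1), $3^{22}$ annihilates $\Phi E_7$, and hence every $v_n(E_7;W)$.

The group $K_*(\Phi E_7)$ is therefore Pontryagin dual to $K^{*+1}(\Phi E_7;\mathbb Z_3)$. By Corollary 5 it has an element of order $3^{22}$. The spectrum $K$ is a filtered colimit of finite spectra $F$, so some $\pi_*(F\wedge\Phi E_7)$ has such an element. Take $W$ to be a finite complex representing a suspension of the Spanier–Whitehead dual of $F$.

*Part (c).* The lower bound is Davis's. For $i\le10$, $\pi_i(E_7)$ is torsion-free, by Bott and Samelson's classical computation.

For $i\ge11$, repeat the argument above with $A(X)$ equal to the torsion subgroup of $\pi_i(X)$. In these degrees every fibration used has rationally trivial connecting homomorphism, so exactness still holds. The bounds for spheres hold by (Q2). Thus $3^{22}$ annihilates the torsion of $\pi_i(E_7)$. ∎

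## 6. Proof of Theorem 3

Let $p$ be any odd prime. Put $G_k=SU(k+1)$, $\lambda_k=\ell^{k+1}$ and $e=m+\nu(m!)$. Let $A(X)=[\Sigma^NW,X]$, with $W$ finite and $N\ge2m+2$.

### Upper bound

For $1\le k\le m$, consider the fibration $G_{k-1}\to G_k\xrightarrow{q_k}S^{2k+1}$. By Bott's theorem, a generator $\iota_k$ of $\pi_{2k+1}(G_k)=\mathbb Z_p$ has degree $k!$ on the base. By (Q3),
$$q_{k*}T=\lambda_kq_{k*},\qquad T\iota_{k*}=\lambda_k\iota_{k*}.$$
In particular, $T-\lambda_k$ maps $A(G_k)$ into the image of $A(G_{k-1})$. Define
$$P_k(t)=\prod_{1\le i<k}(t-\lambda_i),\qquad Q_k(t)=\prod_{k<i\le m}(t-\lambda_i),$$
and put $a_k=\nu(P_k(\lambda_k))$ and $b_k=\nu(Q_k(\lambda_k))$.

For $r\ge0$ and $u=\lfloor r/(p-1)\rfloor$,
$$\sum_{i=1}^r\nu(\ell^i-1)=u+\nu(u!)\le\frac{rp}{(p-1)^2}\le r.$$
Hence $a_k\le k-1$ and $b_k\le m-k$.

Let $x\in A(G_m)$. Then $Q_k(T)x$ is the image of some $y\in A(G_k)$. The element $k!\,y-\iota_{k*}q_{k*}y$ comes from $A(G_{k-1})$, which $P_k(T)$ annihilates. So
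$$k!\,P_k(T)y=P_k(\lambda_k)\,\iota_{k*}q_{k*}y.$$
By (Q2), $p^kq_{k*}y=0$. Therefore
$$p^{\,k-a_k+\nu(k!)}\,P_k(T)Q_k(T)\,x=0.\tag{6}$$

Lagrange interpolation gives the polynomial identity
$$p^e=\sum_{k=1}^m\frac{p^e}{P_k(\lambda_k)Q_k(\lambda_k)}\,P_k(t)Q_k(t).$$
The $k$-th scalar has valuation
$$e-a_k-b_k\ \ge\ k-a_k+\nu(k!)\ \ge\ 0.$$
We may therefore substitute $t=T$. By (6), every term annihilates $x$. Thus $p^eA(G_m)=0$.

As in §5.4, the $p^e$-th power map on $\Omega^NG_m$ is null. The groups $\pi_i(G_m)$ with $i<2m+2$ are torsion-free, so $\exp_p(G_m)\le e$.

The upper bounds for the other groups follow from the odd-primary equivalences [Hs]
$$SU(2n)\simeq Sp(n)\times SU(2n)/Sp(n),\qquad Spin(2n+1)\simeq Sp(n),$$
$$Spin(2n+2)\simeq Spin(2n+1)\times S^{2n+1}.$$

### Lower bound

For $SU(m+1)$ this is Fisher's theorem. We recall the argument because it extends to $Sp(n)$.

Here $M=\tilde K^0(\mathbb CP^m;\mathbb Z_p)=x\mathbb Z_p[x]/(x^{m+1})$, with $\theta x=(1+x)^p-1$. The coefficient of $x^m$ in $\theta^{-1}x$ is $\binom{1/p}{m}$, which has valuation $-e$. So $p^{e-1}$ does not annihilate $M/\theta M$.

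For $Sp(n)$ and $m=2n-1$, the Adams module is the summand of $M$ on which complex conjugation acts by $-1$. It contains $\xi=(1+x)-(1+x)^{-1}$. The coefficient of $x^m$ in $\theta^{-1}\xi$ is
$$\binom{1/p}{m}-\binom{-1/p}{m}.$$
Multiplied by $p^mm!$, this is congruent to $2$ mod $p$, since $m$ is odd. So it too has valuation $-e$.

In both cases (Q1) shows that the $p^{e-1}$-th power map is essential on every iterated loop space. The spin groups follow from the equivalences above. ∎

## References

[B] A. K. Bousfield, The K-theory localizations and v₁-periodic homotopy groups of H-spaces, *Topology* 38 (1999), 1239–1264.

[BD] M. Bendersky and D. M. Davis, 3-primary v₁-periodic homotopy groups of F₄ and E₆, *Trans. Amer. Math. Soc.* 344 (1994), 291–306.

[C] H. S. M. Coxeter, The product of the generators of a finite group generated by reflections, *Duke Math. J.* 18 (1951), 765–782.

[CMN] F. R. Cohen, J. C. Moore and J. A. Neisendorfer, The double suspension and exponents of the homotopy groups of spheres, *Ann. of Math.* 110 (1979), 549–565.

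[D1] D. M. Davis, 3-primary v₁-periodic homotopy groups of E₇, *New York J. Math.* 4 (1998), 185–221; arXiv:math/9805013.

[D2] D. M. Davis, From representation theory to homotopy groups, *Mem. Amer. Math. Soc.* 160 (2002); arXiv:math/9812057. Numbering follows the arXiv text.

[DM] D. M. Davis and M. Mahowald, Three contributions to the homotopy theory of the exceptional Lie groups G₂ and F₄, *J. Math. Soc. Japan* 43 (1991).

[DT] D. M. Davis and S. D. Theriault, Odd-primary homotopy exponents of compact simple Lie groups, *Geom. Topol. Monogr.* 13 (2008), 195–201.

[Fi] M. J. Fisher, The p-exponent of the K(1)∗-local spectrum ΦSU(n), *Proc. Amer. Math. Soc.* 131 (2003), 3617–3621.

[Fr] E. M. Friedlander, *Étale Homotopy of Simplicial Schemes*, Ann. of Math. Studies 104, 1982.

[Ha] J. R. Harper, H-spaces with torsion, *Mem. Amer. Math. Soc.*, no. 223 (1979).

[Ho] L. Hodgkin, On the K-theory of Lie groups, *Topology* 6 (1967), 1–36.

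[Hs] B. Harris, On the homotopy groups of the classical groups, *Ann. of Math.* 74 (1961), 407–413.

[N] J. A. Neisendorfer, 3-primary exponents, *Math. Proc. Cambridge Philos. Soc.* 90 (1981), 63–83.

[RSV] T. van Ritbergen, A. N. Schellekens and J. A. M. Vermaseren, Group theory factors for Feynman diagrams, *Int. J. Mod. Phys. A* 14 (1999), 41–96.

[T1] S. D. Theriault, An upper bound for the 3-primary homotopy exponent of the exceptional Lie group E₇, *J. Math. Kyoto Univ.* 47 (2007), 541–564.

[T2] S. D. Theriault, Homotopy exponents of Harper's spaces, *J. Math. Kyoto Univ.* 44 (2004).

[To] H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Ann. of Math. Studies 49, 1962, Chapter XIII; and p-primary components of homotopy groups IV, *Mem. Coll. Sci. Univ. Kyoto* 32 (1959).
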